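\documentclass[12pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[left=2cm,right=2cm,bottom=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\e}{\mathrm{e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Nodd}{\mathbb{N}_{\mathrm{odd}}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title[A short existence proof for breathers]{A Short Existence Proof for Breathers of a Quasilinear $(1+1)$-dimensional Wave Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kohler and Reichel proved that $g(x)w_{tt}-w_{xx}+\gamma\delta_0(x)(w_t^3)_t=0$ has time-periodic, exponentially localized weak solutions, under a spectral, a decay and a sign condition on the linear part. We give a short, self-contained proof of their theorem in full generality. The velocity at $x=0$ is found by maximizing a quadratic form over the whole unit ball of $L^4$. No symmetry is imposed on it, because the required symmetry follows from the Euler--Lagrange equation by taking a cube root. The only estimate needed for the fundamental solutions comes from Taylor's formula. The proof also removes a hypothesis from the regularity theorem of Kohler and Reichel, and it makes their multiplicity theorem an immediate corollary.
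\end{abstract}

\maketitle

\section{Introduction and Main Results}\label{sec:intro}

This paper concerns breathers, i.e., real-valued solutions that are periodic in $t$ and localized in $x$, of the equation
\begin{equation}\label{quasi}
g(x)w_{tt}-w_{xx}+h(x)(w_t^3)_t=0,\qquad (x,t)\in\R\times\R.
\end{equation}
For a nonlinearity concentrated at one point their existence is the main result of Kohler and Reichel \cite{KR}, stated as Theorem~\ref{main} below. Our aim is a simpler proof of it. The literature and the relation between the two proofs are discussed after the statements. As in \cite{KR}, the coefficients are real and satisfy
\begin{equation}\label{C0}
0\not\equiv g\in L^\infty(\R),\qquad g(-x)=g(x),\qquad h=\gamma\delta_0,\qquad \gamma\neq0, \tag{C0}
\end{equation}
with $\delta_0$ the Dirac measure at the origin. For a frequency $\omega>0$ we put $T\coloneqq2\pi/\omega$, and we write $\Nodd\coloneqq\{1,3,5,\dots\}$. Two examples from \cite{KR} show what the general theorem covers.

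\begin{thm}[{\cite[Theorem 1.1]{KR}}]\label{step}
Let $a,b,c>0$, and let $g=b$ for $|x|<c$ and $g=-a$ for $|x|>c$. Suppose that $\gamma<0$ and that $\frac2\pi\sqrt b\,\omega c$ is a quotient of odd integers. Then \eqref{quasi} has infinitely many $T$-periodic weak solutions which decay exponentially in $x$, uniformly in $t$.
\end{thm}

\begin{thm}[{\cite[Theorem 1.2]{KR}}]\label{periodic}
Let $a,b>0$ be distinct and $0<\Theta<1$. Let $g$ be $2\pi$-periodic with $g=a$ for $|x|<\pi\Theta$ and $g=b$ for $\pi\Theta<|x|<\pi$. If $\sqrt{b/a}\,(1-\Theta)/\Theta$ and $4\sqrt a\,\Theta\omega$ are quotients of odd integers, then the conclusion of Theorem~\ref{step} holds for every $\gamma\neq0$.
\end{thm}

The notion of solution is that of \cite{KR}. Let $\T_T\coloneqq\R/T\Z$, $D\coloneqq\R\times\T_T$ and
\[
B(w,\psi)\coloneqq\int_D\bigl(-g(x)w_t\psi_t+w_x\psi_x\bigr)\dd(x,t).
\]
Since $g$ is bounded, $B$ is a continuous bilinear form on $H^1(D)$.

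\begin{defn}\label{def:weak}
A $T$-periodic weak solution of \eqref{quasi} is a real-valued $w\in H^1(D)$ whose trace $w(0,\cdot)$ has a derivative $w_t(0,\cdot)\in L^3(\T_T)$ and which satisfies
\begin{equation}\label{weak}
B(w,\psi)=\gamma\int_0^T w_t(0,t)^3\,\psi_t(0,t)\dd t\qquad\text{for all }\psi\in C_c^\infty(D).
\end{equation}
\end{defn}

We turn to the hypotheses of the general theorem. Fix $r\in\Nodd$ and let $\Lambda\coloneqq r\Nodd$; the basic case is $r=1$. The solution will contain only the frequencies $k\omega$ with $k\in\Lambda$. At such a frequency the linear part of \eqref{quasi} acts as
\[
L_k\coloneqq-\frac{\mathrm d^2}{\mathrm dx^2}-k^2\omega^2g(x),
\]
a self-adjoint operator in $L^2(\R)$ with domain $H^2(\R)$. Let $\sigma_{\mathrm D}(L_k)$ be the spectrum of its restriction to odd functions. Equivalently, this is the spectrum of the Dirichlet realization $L_k^{\mathrm D}\colon H^2(0,\infty)\cap H_0^1(0,\infty)\to L^2(0,\infty)$. The first hypothesis is
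\begin{equation}\label{C1}
0\notin\sigma_{\mathrm{ess}}(L_k)\cup\sigma_{\mathrm D}(L_k)\qquad\text{for all }k\in\Lambda. \tag{C1}
\end{equation}

\begin{lemma}\label{fundamental}
If \eqref{C0} and \eqref{C1} hold, then for each $k\in\Lambda$ exactly one function $\Phi_k$ satisfies
\begin{equation}\label{Phi}
\Phi_k\in H^2(0,\infty),\qquad L_k\Phi_k=0\ \text{ on }(0,\infty),\qquad\Phi_k(0)=1,
\end{equation}
and this function is real-valued.
\end{lemma}

\begin{proof}
Take $\chi\in C_c^\infty([0,\infty))$ with $\chi(0)=1$. Then \eqref{Phi} is equivalent to $\Phi_k=\chi-(L_k^{\mathrm D})^{-1}L_k\chi$. By uniqueness $\Phi_k$ equals its complex conjugate.
\end{proof}

The second hypothesis asks for decay that is uniform in $k$: for some $M,\rho>0$,
\begin{equation}\label{C2}
|\Phi_k(x)|\le M\e^{-\rho x}\qquad\text{for all }x\ge0\text{ and }k\in\Lambda. \tag{C2}
\end{equation}

\begin{thm}[{\cite[Theorem 1.5]{KR}}]\label{main}
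Let \eqref{C0}, \eqref{C1} and \eqref{C2} hold, and suppose that $\gamma\Phi_k'(0)<0$ for at least one $k\in\Lambda$. Then there are a $T$-periodic weak solution $w\neq0$ of \eqref{quasi} and a constant $C>0$ with
\[
|w(x,t)|\le C\e^{-\rho|x|}\qquad\text{for all }(x,t)\in\R^2,
\]
where $\rho$ is the rate in \eqref{C2}.
\end{thm}

\begin{rmk}\label{remark}
(a) For $r=1$ this is exactly the main theorem of \cite{KR}, with its cases $\gamma<0$ and $\gamma>0$ written as one condition. General $r$ gives the extension in \cite[Remark 1.6(a)]{KR}.

(b) Condition \eqref{C1} enters only through Lemma~\ref{fundamental}. All proofs below work for any real-valued functions $\Phi_k$, $k\in\Lambda$, that satisfy \eqref{Phi} and \eqref{C2}.
\end{rmk}

The next result was obtained in \cite[Theorem 1.7]{KR} for $\nu<\frac14$ and under the extra hypothesis $\Phi_k'(0)=O(k)$, which turns out to hold automatically. For a Hilbert space $X$, the space $H^\nu_{\mathrm{per}}(\T_T,X)$ consists of the $X$-valued functions on $\T_T$ whose Fourier coefficients $c_k$ satisfy $\sum_{k\in\Z}(1+k^2)^\nu\|c_k\|_X^2<\infty$.

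\begin{thm}\label{regular}
The solution constructed in the proof of Theorem~\ref{main} lies in $H^{1+\nu}_{\mathrm{per}}(\T_T,L^2(\R))\cap H^\nu_{\mathrm{per}}(\T_T,H^1(\R))$ for all $\nu\in(0,\frac13)$.
\end{thm}

Equation \eqref{quasi} comes from nonlinear optics. In a layered Kerr medium Maxwell's equations lead to
\[
\nabla\times\nabla\times\mathbf E+\partial_t^2\bigl(g(x_1)\mathbf E+h(x_1)|\mathbf E|^2\mathbf E\bigr)=0,
\]
and for $\mathbf E=(0,w_t(x_1,t),0)$ this is the time derivative of \eqref{quasi}. Localized waves with infinitely many harmonics were investigated by Pelinovsky, Simpson and Weinstein \cite{PSW} through a multiple scale ansatz. After \cite{KR}, small traveling waves were constructed by bifurcation in \cite{BIR}. Breathers for bounded nonlinear coefficients were found variationally in \cite{OR} and, for retarded material laws, in \cite{O}. The initial value problem is treated in \cite{ORS}, where the regularity of the breathers is also improved for explicit piecewise constant potentials. These papers address other problems or hypotheses, and we know of no proof of Theorem~\ref{main} besides that of Kohler and Reichel.
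\medskip

Their proof \cite[Section 2]{KR} first passes to a Neumann problem on the half-line and constructs a Banach space of symmetric sequences, normed by means of a convolution. It derives $\Phi_k'(0)=O(k^{3/2})$ from two integral identities and an absorption argument, and then minimizes a quartic functional on the sequence space. Finally it recovers \eqref{weak} by expanding symmetric test functions in Fourier series and estimating three functionals of them. For $r>1$ an additional argument shows that a critical point on a subspace is a critical point on the full space \cite[Section 4]{KR}.
\medskip

From \cite{KR} we keep the superposition of the modes $\Phi_k$, the resulting equation for $w_t(0,\cdot)$, and the idea of solving it variationally, with compactness coming from $\Phi_k'(0)/k^2\to0$. The link with $L^4$ and the form \eqref{boundary} of that equation also appear there, in Lemma~2.1 and Section~3. The simplification rests on two observations.
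\begin{itemize}
\item[(1)] \emph{The symmetry need not be imposed.} The equation reads $u^3=Ku$, where $K$ is defined on all of $L^4(\T_T)$ and has its range in the desired symmetry class. Taking the cube root puts every solution into that class. We can therefore work in $L^4(\T_T)$ itself, and the Euler--Lagrange equation holds against every test function. The sequence space, the convolution estimates, the splitting and expansion of test functions and the subspace argument all become unnecessary.
\item[(2)] \emph{One Taylor step of length $1/k$ controls $\Phi_k'$.} It yields a pointwise bound that replaces all the integral estimates, and it improves $O(k^{3/2})$ to $O(k)$. This order is attained in both examples.
\end{itemize}
The devices used are classical. The Taylor step is Landau's argument \cite{L} for bounding $f'$ in terms of $f$ and $f''$. Maximizing a weakly continuous functional on a ball is a standard method for nonlinear integral equations; see \cite{Kr}, and \cite{HM} for convolution equations. Apart from basic facts on Fourier series and Sobolev spaces, we quote only the weak compactness of the closed unit ball of $L^4$.
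\medskip

Section~\ref{sec:proof} contains the whole proof of Theorem~\ref{main}. The rest of the paper draws consequences: Theorem~\ref{regular} in Section~\ref{sec:reg}, multiplicity in Section~\ref{sec:many}, and Theorems~\ref{step} and~\ref{periodic} in the Appendix.

\section{Variational Argument and Proof of Theorem~\ref{main}}\label{sec:proof}

From now on all functions are real-valued, sums run over $k\in\Lambda$, and $\|\cdot\|_p$ is the norm of $L^p(\T_T)$. We begin with the estimate for the fundamental solutions.

\begin{lemma}\label{taylor}
There is $M_1>0$ such that $|\Phi_k'(x)|\le M_1k\,\e^{-\rho x}$ for all $x\ge0$ and $k\in\Lambda$.
\end{lemma}

\begin{proof}
Taylor's formula, the equation $\Phi_k''=-k^2\omega^2g\Phi_k$ and \eqref{C2} give
\begin{align*}
\tfrac1k|\Phi_k'(x)|&=\Bigl|\Phi_k(x+\tfrac1k)-\Phi_k(x)-\int_0^{1/k}(\tfrac1k-s)\,\Phi_k''(x+s)\dd s\Bigr|\\
&\le\bigl(2+\tfrac12\omega^2\|g\|_{L^\infty(\R)}\bigr)M\e^{-\rho x}.\qedhere
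\end{align*}
\end{proof}

The functions $e_k(t)\coloneqq\sqrt{2/T}\cos(k\omega t)$, $k\in\Lambda$, form an orthonormal basis of
\[
S\coloneqq\bigl\{v\in L^2(\T_T):\ v(-t)=v(t)\ \text{ and }\ v(t+\tfrac T{2r})=-v(t)\ \text{ a.e.}\bigr\}.
\]
For every $v\in L^2(\T_T)$, whether in $S$ or not, let $\hat v_k\coloneqq\int_0^Tv\,e_k\dd t$.

\begin{lemma}\label{cubic}
Let $(\lambda_k)_{k\in\Lambda}$ be a real sequence which tends to $0$ and has a positive term. Then there is $u\in S\cap L^4(\T_T)$, $u\neq0$, with
\begin{equation}\label{boundary}
u^3=\sum_k\lambda_k\hat u_ke_k\qquad\text{in }L^2(\T_T).
\end{equation}
\end{lemma}

\begin{proof}
Define $Q(v)\coloneqq\sum_k\lambda_k\hat v_k^2$ for all $v\in L^4(\T_T)$. Since $\lambda_k\to0$ and $\sum_k\hat v_k^2\le\|v\|_2^2\le\sqrt T\|v\|_4^2$, this series of weakly continuous functions converges uniformly on the closed unit ball of $L^4(\T_T)$. The ball is weakly compact, so $Q$ attains its maximum $\mu$ there, at some $u_0$. We have $\mu>0$ because $Q(e_k)=\lambda_k>0$ for some $k$. By homogeneity $\|u_0\|_4=1$ and
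\[
Q(v)\le\mu\|v\|_4^2\qquad\text{for all }v\in L^4(\T_T),
\]
with equality at $u\coloneqq\sqrt\mu\,u_0$. Hence the derivative of $s\mapsto\mu\|u+sv\|_4^2-Q(u+sv)$ vanishes at $s=0$. As $\|u\|_4^2=\mu$, this says
\[
\int_0^Tu^3v\dd t=\sum_k\lambda_k\hat u_k\hat v_k\qquad\text{for all }v\in L^4(\T_T),
\]
which is \eqref{boundary}. In particular $u^3\in S$. The real cube root is an odd function, so it preserves both symmetries that define $S$. Thus $u\in S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For $k\in\Lambda$ let
\[
\lambda_k\coloneqq-\frac{2\Phi_k'(0)}{\gamma k^2\omega^2},\qquad
E_k(t)\coloneqq\int_0^te_k\dd s=\sqrt{\frac2T}\,\frac{\sin(k\omega t)}{k\omega},\qquad
W_k(x,t)\coloneqq\Phi_k(|x|)E_k(t).
\]
Lemma~\ref{taylor} gives $\lambda_k=O(1/k)$, and some $\lambda_k$ is positive by hypothesis. Take $u$ from Lemma~\ref{cubic} and set
\begin{equation}\label{series}
w\coloneqq\sum_k\hat u_kW_k.
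\end{equation}

\emph{Step 1: Convergence and decay.} By \eqref{C2} and Lemma~\ref{taylor},
\begin{equation}\label{modes}
k|W_k|+|\partial_tW_k|+|\partial_xW_k|\le C_1\e^{-\rho|x|}\qquad(x\neq0)
\end{equation}
with $C_1$ independent of $k$. So the continuous functions $W_k$ are bounded in $H^1(D)$, and they are orthogonal there because their frequencies differ. Since $\sum_k\hat u_k^2<\infty$, the series \eqref{series} converges in $H^1(D)$. By Cauchy--Schwarz $\sum_k|\hat u_k|/k<\infty$, so it also converges uniformly, and $|w(x,t)|\le C\e^{-\rho|x|}$ everywhere. From $u\in S$ we get $u=\sum_k\hat u_ke_k$ in $L^2(\T_T)$ and hence
\[
w(0,t)=\sum_k\hat u_kE_k(t)=\int_0^tu\dd s.
\]
Thus $w_t(0,\cdot)=u\in L^4(\T_T)\subset L^3(\T_T)$, and $w\neq0$.

\emph{Step 2: The equation.} Let $\psi\in C_c^\infty(D)$ be arbitrary. As $g$ is even, $W_k$ solves $g\,\partial_t^2W_k=\partial_x^2W_k$ on both sides of $x=0$, while $\partial_xW_k$ jumps by $2\Phi_k'(0)E_k$ across $x=0$. Integrating by parts on the two sides, and then once more in $t$ using $E_k=-e_k'/(k\omega)^2$, we find
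\[
B(W_k,\psi)=-2\Phi_k'(0)\int_0^TE_k(t)\,\psi(0,t)\dd t=\gamma\lambda_k\int_0^Te_k(t)\,\psi_t(0,t)\dd t.
\]
Multiply by $\hat u_k$ and sum over $k$. The left side converges to $B(w,\psi)$ by Step~1. The right side converges to $\gamma\int_0^Tu(t)^3\psi_t(0,t)\dd t$ by \eqref{boundary}. This is \eqref{weak}.
\end{proof}

\section{Additional Regularity}\label{sec:reg}

In place of the iteration between H\"older and Sobolev spaces in \cite[Section 3]{KR} we use one difference estimate, of a kind familiar from the regularity theory of the $p$-Laplacian.

\begin{proof}[Proof of Theorem~\ref{regular}]
Since $\lambda_k=O(1/k)$, equation \eqref{boundary} shows that $u^3\in H^1(\T_T)$. For $y,z\in\R$ we have $y^2+yz+z^2\ge\frac14(y-z)^2$ and therefore $|y-z|^3\le4|y^3-z^3|$. With $\Delta_\tau v\coloneqq v(\cdot+\tau)-v$ for $\tau>0$ it follows that
\[
\|\Delta_\tau u\|_6^3\le4\|\Delta_\tau(u^3)\|_2\le4\tau\|(u^3)'\|_2.
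\]
Parseval's identity and H\"older's inequality now give
\[
4\sum_k\hat u_k^2\sin^2(k\omega\tau/2)=\|\Delta_\tau u\|_2^2\le C_2\tau^{2/3}.
\]
Let $0<\nu<\frac13$, multiply by $\tau^{-1-2\nu}$ and integrate over $(0,1)$. The right side has a finite integral, and
\[
\int_0^1\frac{\sin^2(k\omega\tau/2)}{\tau^{1+2\nu}}\dd\tau
=k^{2\nu}\int_0^k\frac{\sin^2(\omega s/2)}{s^{1+2\nu}}\dd s
\ge k^{2\nu}\int_0^1\frac{\sin^2(\omega s/2)}{s^{1+2\nu}}\dd s.
\]
Hence $\sum_kk^{2\nu}\hat u_k^2<\infty$. By \eqref{series} and \eqref{modes}, the temporal Fourier coefficients of $w$ with index $\pm k$ have norm $O(|\hat u_k|/k)$ in $L^2(\R)$ and $O(|\hat u_k|)$ in $H^1(\R)$. The claim follows.
\end{proof}

\section{Infinitely Many Breathers}\label{sec:many}

As in \cite[Section 4]{KR}, further solutions come from smaller sets of frequencies. There it is required that, for some odd $l>1$, infinitely many of the sets $l^j\Nodd$ contain an index $k$ with $\gamma\Phi_k'(0)<0$. A weaker condition is enough.

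\begin{thm}\label{many}
Let \eqref{C0}, \eqref{C1} and \eqref{C2} hold, and suppose that $\gamma\Phi_k'(0)<0$ for infinitely many $k\in\Lambda$. Then there are infinitely many solutions as in Theorem~\ref{main}, no two of which are time translates of each other.
\end{thm}

\begin{proof}
Let $n\in\Lambda$ satisfy $\gamma\Phi_n'(0)<0$. Since $n\in n\Nodd\subset\Lambda$, Theorem~\ref{main} applies with $n$ in place of $r$. By \eqref{series}, the lowest frequency present in the resulting nonzero solution is at least $n\omega$. This frequency is unchanged by time translations, and $n$ can be taken arbitrarily large.
\end{proof}

\section{Appendix}

To prove Theorems~\ref{step} and~\ref{periodic} it suffices, by Theorem~\ref{many} and Remark~\ref{remark}(b), to exhibit an odd $r$ and functions $\Phi_k$, $k\in r\Nodd$, which satisfy \eqref{Phi}, \eqref{C2} and, infinitely often, $\gamma\Phi_k'(0)<0$. The functions are those found in \cite[Section 6]{KR}; we include the calculation for completeness. Throughout, $\alpha\coloneqq k\omega\sqrt a$ and $\beta\coloneqq k\omega\sqrt b$.

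\subsection{Details on the step potential of Theorem~\ref{step}}
Choose $r\in\Nodd$ such that $\frac2\pi r\sqrt b\,\omega c$ is an odd integer. For $k\in r\Nodd$ we then have $\cos(\beta c)=0$. With $A\coloneqq\sqrt{b/a}=\beta/\alpha$, the function
\[
\Phi_k(x)\coloneqq\begin{cases}
\cos(\beta x)+A\sin(\beta x),&0\le x\le c,\\
A\sin(\beta c)\,\e^{-\alpha(x-c)},&x>c,
\end{cases}
\]
is $C^1$ at $x=c$ and satisfies \eqref{Phi}. Condition \eqref{C2} holds with $\rho=\omega\sqrt a$ and $M=(1+A)\e^{\rho c}$. Since $\Phi_k'(0)=A\beta>0$ for all $k\in r\Nodd$, Theorem~\ref{step} follows.

\subsection{Details on the periodic step potential of Theorem~\ref{periodic}}
Choose $r\in\Nodd$ such that $4r\sqrt a\,\Theta\omega$ and $4r\sqrt b\,(1-\Theta)\omega$ are odd integers. For $k\in r\Nodd$ both $2\pi\Theta\alpha$ and $2\pi(1-\Theta)\beta$ are then odd multiples of $\pi/2$. Across the layer $(-\pi\Theta,\pi\Theta)$ the data $(\phi,\phi')$ of a solution of $L_k\phi=0$ are therefore mapped to $\pm(\phi'/\alpha,-\alpha\phi)$. The same holds across $(\pi\Theta,2\pi-\pi\Theta)$ with $\beta$ in place of $\alpha$. So the monodromy matrix based at $-\pi\Theta$ is $\pm\operatorname{diag}(\sqrt{a/b},\sqrt{b/a})$.

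Let $\phi_k$ be the solution which on $(-\pi\Theta,\pi\Theta)$ equals $\cos(\alpha(x+\pi\Theta))$ if $a<b$, and $\sin(\alpha(x+\pi\Theta))$ if $a>b$. Then
\[
\phi_k(x+2\pi)=\pm\kappa\,\phi_k(x),\qquad\kappa\coloneqq\min\bigl\{\sqrt{a/b},\sqrt{b/a}\bigr\}<1.
\]
Its amplitude is $1$ on the first layer and $\min\{1,\sqrt{a/b}\}$ on the second. Since $\alpha\pi\Theta$ is an odd multiple of $\pi/4$, we have $|\phi_k(0)|=1/\sqrt2$. Hence $\Phi_k\coloneqq\phi_k/\phi_k(0)$ satisfies \eqref{Phi}, and \eqref{C2} holds with $M=\sqrt2/\kappa$ and $\rho=-\frac1{2\pi}\ln\kappa$. Finally,
\[
\Phi_k'(0)=-\alpha\tan(\alpha\pi\Theta)\quad\text{if }a<b,\qquad
\Phi_k'(0)=\alpha\cot(\alpha\pi\Theta)\quad\text{if }a>b.
\]
In both cases the value is $\pm\alpha$. Replacing $k$ by $k+2r$ increases $\alpha\pi\Theta$ by an odd multiple of $\pi/2$ and so reverses the sign. Both signs thus occur infinitely often, which proves Theorem~\ref{periodic}.

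\end{document}
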